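\documentclass[11pt]{amsart}
\usepackage[a4paper,margin=0.9in]{geometry}
\usepackage{amsfonts,amssymb,amsthm,amsmath}

\def\cC{\mathcal{C}}
\def\cD{\mathcal{D}}
\def\cF{\mathcal{F}}
\def\ZZ{\mathbb{Z}}
\def\CC{\mathbb{C}}
\def\QQ{\mathbb{Q}}
\def\PP{\mathbb{P}}
\def\kk{\Bbbk}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Hom}{Hom}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}
\title[Twisted Alexander polynomials of conic-line arrangements]{Twisted Alexander polynomials of conic-line arrangements with ordinary singularities are not combinatorial}
\author{Claude}
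\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct pairs of arrangements of lines and smooth conics, with ordinary singularities and the same combinatorics, whose characteristic varieties and twisted Alexander polynomials differ. The smallest pair has four conics and six lines. The modular inequality is an equality for one of its members and is strict for the other. Roots of every composite order can be affected, and the first Betti numbers of the twisted Milnor fibers can differ by an arbitrarily large amount. We also show that, for general plane curves and every prime, the error in the modular inequality for the classical Alexander polynomial is unbounded.
\end{abstract}
\maketitle

\noindent{\bfseries Mathematics Subject Classification (2020)}\enspace 14H50, 32S55, 14N20, 14C21, 14F35

\section{Introduction}

Let $\cC\subset\PP^2$ be a reduced complex curve whose irreducible components $\cC_i=\{F_i=0\}$, $1\le i\le r$, have degrees $d_i$. A list $\bar m$ of positive weights with $\gcd(\bar m)=1$ determines the \emph{twisted Milnor fiber}
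$$\cF(\cC,\bar m)=\{F_1^{m_1}\cdots F_r^{m_r}=1\}\subset\CC^3 .$$
Its monodromy has order $N=\sum m_id_i$. The characteristic polynomial of the monodromy on the first homology is the \emph{twisted Alexander polynomial}
$$\Delta_{(\cC,\bar m)}(t)=\prod_{k\mid N}\phi_k(t)^{b_{k,\bar m}},$$
where $\phi_k$ is the $k$-th cyclotomic polynomial. Unit weights give the Milnor fiber $\cF(\cC)$ and the classical Alexander polynomial $\Delta_\cC$, with exponents $b_k$.

A central problem is to decide for which curves these exponents can be read from the combinatorics. Zariski's six-cuspidal sextics show that this fails in general. For line arrangements the problem is open. The classical polynomial is combinatorial when only double and triple points occur \cite{PS3}, and its roots have order at most five when the lines are not concurrent \cite{XYZ}. Building on \cite{PS2}, Cogolludo-Agust\'in and M\u acinic \cite{CMa} give combinatorial upper bounds for $b_{k,\bar m}$ when $k$ is a prime power, and lower bounds coming from pencils. Their main examples, like those of \cite{DPS,Ma}, are conic-line arrangements.

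The curves closest to line arrangements are the conic-line arrangements with ordinary singularities: their components are still smooth, rational and pairwise transversal. Our aim is to show that twisted Alexander polynomials and characteristic varieties are not combinatorial in this class. Characteristic varieties have distinguished Zariski pairs before, for instance the sextics of \cite{ACCT,ACC}, which have a quartic component and non-ordinary singularities. Zariski pairs of conic-line arrangements are also known, see \cite{NT,BGS}. We know of no earlier pair of conic-line arrangements with ordinary singularities that is distinguished by the cohomology of complex rank-one local systems.

In \S\ref{sec:exact} we prove a criterion, Theorem~\ref{thm:exact}, which computes twisted Betti numbers exactly when one fiber of a pencil is ramified along all its components. In \S\ref{sec:pair} we construct, for each $n\ge2$, two arrangements $\cC_n$ and $\cC_n'$ of $2n$ conics and $2n+2$ lines. They differ in one line and have the same combinatorics. By Theorem~\ref{thm:tori}, the characteristic variety of the first contains $n-1$ translated tori that are missing from that of the second. The consequences are drawn in \S\ref{sec:app}. In particular, Theorem~\ref{thm:main} gives, for $n$ even, weights such that
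$$\Delta_{(\cC_n,\bar m)}(t)=(t^n+1)\,\Delta_{(\cC_n',\bar m)}(t).$$
Thus no combinatorial refinement of the modular inequalities can be an equality on this class.

Yoshinaga \cite{Y} found a line arrangement for which the modular bound exceeds $b_2$ by one. In \S\ref{sec:gap} we show that for curves the excess is unbounded, at every prime: the bound can take its largest possible value while $\Delta_\cC$ is trivial.

We do not settle the problem for line arrangements. Our conic-line examples also need unequal weights, so they do not decide whether the classical polynomial is combinatorial in that class.

\section{Preliminaries}

\subsection{Twisted Milnor fibers and local systems}
Put $U=\PP^2\setminus\cC$. A character $\rho:\pi_1(U)\to\CC^*$ is determined by its values $\rho(\cC_i)$ on the meridians, subject only to $\prod\rho(\cC_i)^{d_i}=1$. We write
$$b(\cC,\rho)=\dim H^1(U;\CC_\rho).$$
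The \emph{characteristic variety} $V_1(\cC)$ is the Zariski closed set of characters with $b(\cC,\rho)>0$. For $\xi^N=1$ define $\rho_\xi(\cC_i)=\xi^{m_i}$. Since $\cF(\cC,\bar m)$ is a cyclic cover of $U$,
\begin{equation}\label{eq:delta}
\Delta_{(\cC,\bar m)}(t)=\prod_{\xi^N=1}(t-\xi)^{b(\cC,\rho_\xi)},\qquad b(\cC,\rho_1)=r-1 .
\end{equation}

\begin{lemma}\label{lem:delete}
Let $\cC=\cD\cup L$, where $L$ is a line not contained in $\cD$ and $\rho(L)=1$. Assume that $L$ passes through a node of $\cC$ whose other branch has non-trivial monodromy. Then $b(\cC,\rho)=b(\cD,\rho)$.
\end{lemma}

\begin{proof}
The local system extends to $\PP^2\setminus\cD$ and is non-trivial on $L\setminus\cD$. So the last term vanishes in the Gysin sequence
$$0\to H^1(\PP^2\setminus\cD;\CC_\rho)\to H^1(U;\CC_\rho)\to H^0(L\setminus\cD;\CC_\rho).\qedhere$$
\end{proof}

\subsection{Modular inequalities}
Let $X$ be the complement of $\cC$ and of a transversal line, and let $\kk=\ZZ/p\ZZ$. Let $\sigma_1,\dots,\sigma_r\in H^1(X;\kk)$ be the basis dual to the meridians. For $\omega=\sum m_i\sigma_i$ and $k$ a power of $p$ dividing $N$, $k>1$, the modular inequality \cite{PS2,CMa} reads
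\begin{equation}\label{eq:mod}
b_{k,\bar m}\ \le\ \beta_p(\cC,\bar m):=\dim_\kk H^1(H^*(X;\kk),\cdot\wedge\omega).
\end{equation}
The right side is combinatorial and is at most $r-1$. We will use the resonance conditions of \cite[\S3]{CMa}. If $\omega\wedge\sum\alpha_i\sigma_i=0$ and $\delta$ is a branch of $\cC_i$ at a singular point, then
\begin{equation}\label{eq:res}
\sum_{j\ne i}(\delta\cdot\cC_j)(\alpha_im_j-\alpha_jm_i)=0\quad\text{in }\kk .
\end{equation}

\section{Pencils and twisted Betti numbers: exact values}\label{sec:exact}

Let $Z\to\PP^2$ be a sequence of blow-ups over points of $\cC$ after which the total transform of $\cC$ has normal crossings. Components are allowed to have nodes.

\begin{definition}
A component of the total transform is \emph{$\rho$-ramified} if $\rho$ is non-trivial on its meridian. Given a surjective morphism $\varphi:Z\to\PP^1$, we say that $\rho$ is \emph{pulled back by $\varphi$} if, on a dense Zariski open set, $\rho=\varphi^*\rho_0$ for a character $\rho_0$ of a punctured $\PP^1$.
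\end{definition}

The first part of the next result is the Hodge index argument of Xie--Yu--Zheng \cite[\S3]{XYZ}, who treat line arrangements with unit weights. The second part is its borderline case.

\begin{theorem}\label{thm:exact}
Let $\rho$ be a character of finite order with $\rho(\cC_i)\ne1$ for all $i$.
\begin{enumerate}
\item\label{ex:1} If a divisor $D$ with $D^2>0$ is supported on $\rho$-ramified curves, then $b(\cC,\rho)=0$.
\item\label{ex:2} Let $\varphi:Z\to\PP^1$ be surjective with connected fibers, and assume that all the components of some fiber are $\rho$-ramified. If $\rho$ is not pulled back by $\varphi$, then $b(\cC,\rho)=0$. If $\rho=\varphi^*\rho_0$ and $\rho_0$ has non-trivial monodromy at exactly $\nu$ points, then $b(\cC,\rho)=\nu-2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $U'\to U$ be the cyclic cover defined by $\ker\rho$, with group $G$. Then $H^1(U;\CC_\rho)$ is the eigenspace $H^1(U';\CC)_\chi$ of a faithful character $\chi$ of $G$. The normalization of $Z$ in $U'$ has cyclic quotient singularities. Let $S$ be its minimal resolution and $\pi:S\to Z$ the induced map. The group $G$ acts on $S$, and the curves contracted by $\pi$ are rational. A curve of $S$ that dominates a $\rho$-ramified curve is fixed pointwise by a non-trivial element of $G$.

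Consider the equivariant Gysin sequence
$$0\to H^1(S;\CC)\to H^1(U';\CC)\to\bigoplus_{E\subset S\setminus U'}\CC\cdot[E]\to H^2(S;\CC).$$
A $\chi$-eigenvector of the third term has coefficient zero on every curve that dominates some $\cC_i$. The other curves $E$ are contracted by the generically finite map $S\to\PP^2$. Their intersection matrix is negative definite, so their classes are independent. Hence $H^1(U';\CC)_\chi=H^1(S;\CC)_\chi$. By the Hodge decomposition it suffices to study holomorphic $1$-forms $\alpha$ on $S$ with character $\chi$ or $\bar\chi$.

Such a form restricts to zero on rational curves, and on curves fixed pointwise by a non-trivial element of $G$. So the real $(1,1)$-class $\eta=[\sqrt{-1}\,\alpha\wedge\bar\alpha]$ satisfies
\begin{equation}\label{eq:orth}
\eta^2=0,\qquad \eta\cdot\pi^*D=0\quad\text{for every $D$ supported on $\rho$-ramified curves.}
\end{equation}
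In case \eqref{ex:1}, the Hodge index theorem gives $\eta=0$. Pairing with a K\"ahler class gives $\alpha=0$.

In case \eqref{ex:2}, let $S\to T\to\PP^1$ be the Stein factorization of $\varphi\circ\pi$. By \eqref{eq:orth}, the semipositive form $\sqrt{-1}\,\alpha\wedge\bar\alpha$ has integral zero on every fiber. Thus $\alpha$ vanishes on the smooth fibers, and is the pull-back of a holomorphic form on $T$. Therefore $H^1(S;\CC)_\chi=H^1(T;\CC)_\chi$. Also $T/G=\PP^1$, because $\varphi$ has connected fibers.

If $G$ does not act faithfully on $T$, this eigenspace is zero. The action is faithful exactly when $\CC(S)=\CC(Z)\cdot\CC(T)$, that is, when $\rho$ is pulled back by $\varphi$. In that case $T$ is the cyclic cover defined by $\rho_0$, and an Euler characteristic count gives $\dim H^1(T;\CC)_\chi=\nu-2$.
\end{proof}

\begin{example}
The Hesse arrangement of twelve conics is a union of four reduced members of a Halphen pencil. The bounds of \cite{CMa} give $2\le b_2,b_4\le3$. After blowing up the nine base points, each of the four fibers consists of three ramified curves. Theorem~\ref{thm:exact}\eqref{ex:2} applies with $\nu=4$ and gives $b_2=b_4=2$, the values found by computer in \cite{DPS}.
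\end{example}

\section{Two conic-line arrangements with the same combinatorics}\label{sec:pair}

\subsection{The construction}
Fix $n\ge2$, and let $\mu_n$ be the group of $n$-th roots of unity. In affine coordinates $(x,y)$ put
$$u(x)=\frac{x}{x-1},\qquad v(x)=\frac{2(x-2)}{x-3},\qquad w(y)=\frac{\lambda y}{y-1}.$$
One has $u/v=q/(2q+4)$ with $q=x^2-3x$. This function has degree two and critical values $9/2$ and $1/2$, the second attained at $x=\infty$. So it takes each value in $\mu_n$ at exactly two points, and
$$R=\{c\mid (u/v)(c)\in\mu_n\}$$
consists of $2n$ points of $\CC\setminus\{0,1,2,3\}$. Choose $\lambda\in\QQ^*$ such that
\begin{equation}\label{eq:lambda}
\lambda^n\ne u(c)^n\quad\text{and}\quad\lambda^n\ne v(c)^n\qquad\text{for all }c\in R\cup\{0,1,2,3,\infty\}.
\end{equation}
Consider the projective closures of the curves
$$A_\epsilon:\ w=\epsilon u,\qquad B_\epsilon:\ w=\epsilon v\qquad(\epsilon\in\mu_n),\qquad\qquad L_c:\ x=c\qquad(c\in\CC).$$
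Write $A=\sum A_\epsilon$, $B=\sum B_\epsilon$ and $V=\sum_{c\in R}L_c$.

\begin{definition}
Let $\cD_n=A\cup B\cup V\cup L_1$. We set
$$\cC_n=\cD_n\cup L_3,\qquad \cC_n'=\cD_n\cup L_2 .$$
When both curves are treated together, $L$ denotes $L_3$ in $\cC_n$ and $L_2$ in $\cC_n'$.
\end{definition}

Let $P$ and $Q$ be the points at infinity in the vertical and in the horizontal direction.

\begin{proposition}\label{prop:comb}
Each of $\cC_n$ and $\cC_n'$ consists of $2n$ smooth conics and $2n+2$ lines, and has only ordinary singularities. These are:
\begin{enumerate}
\item the point $P$, on all the components, and the point $Q$, on all the conics;
\item $2n^2$ triple points, each on one $A_\epsilon$, one $B_{\epsilon'}$ and one line of $V$;
\item the point $(0,0)$, on all the $A_\epsilon$, and the point $(1,1)$, on all the $A_\epsilon$ and on $L_1$;
\item the points $(2,0)$ and $(3,1)$, on all the $B_\epsilon$, exactly one of them lying on $L$;
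\item $n$ nodes on $L_1\cap B$ and $n$ nodes on $L\cap A$, one on each conic.
\end{enumerate}
The bijection that fixes the components of $\cD_n$ and sends $L_3$ to $L_2$ is an isomorphism of combinatorial types.
\end{proposition}

\begin{proof}
Each $A_\epsilon$ and each $B_\epsilon$ is the graph of a M\"obius transformation $x\mapsto y$. By \eqref{eq:lambda} for $c=\infty$, this transformation does not fix $\infty$. So its graph is a hyperbola, that is, a smooth conic through $P$ and $Q$, whose tangents there are its asymptotes. The vertical asymptote is given by $\epsilon u(x)=\lambda$, respectively $\epsilon v(x)=\lambda$. By \eqref{eq:lambda} it is none of our lines. Hence each of our lines meets each conic transversally, at $P$ and at one affine point.

Two of the $A_\epsilon$ meet at $P$, $Q$, $(0,0)$ and $(1,1)$. Two of the $B_\epsilon$ meet at $P$, $Q$, $(2,0)$ and $(3,1)$. The conics $A_\epsilon$ and $B_{\epsilon'}$ meet at $P$, $Q$ and at two affine points over the solutions of $u/v=\epsilon'/\epsilon$. In every case there are four distinct points, so all these intersections are transversal.

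Over $c\in R$ the values $u(c)$, $v(c)$ lie in $\CC^*$, and the $2n$ conics meet $L_c$ in pairs, at $n$ affine points. Over $x=0,1$ the $B_\epsilon$ have distinct values of $w$, all in $\CC^*$. The same holds for the $A_\epsilon$ over $x=2,3$. This gives the list. The two curves have the same incidences once $(2,0)$ and $(3,1)$ are interchanged.
\end{proof}

\subsection{Two pencils}
Consider the rational functions
$$\varphi=\frac{w^n-u^n}{w^n-v^n},\qquad 1-\varphi=\frac{u^n-v^n}{w^n-v^n},\qquad \varphi'=v^n\varphi .$$
On the line at infinity $(u,v,w)=(1,2,\lambda)$, so none of them has a zero or a pole along that line. Their divisors on $\PP^2$ are
\begin{equation}\label{eq:div}
\begin{aligned}
\dv\varphi&=(A+nL_3)-(B+nL_1),\\
\dv\varphi'&=(A+nL_2)-(B+nL_1),\\
\dv(1-\varphi)&=(V+nH)-(B+nL_1),
\end{aligned}
\end{equation}
where $H$ is the line $y=1$, which belongs to neither arrangement.

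Let $Z$ be the blow-up of $\PP^2$ at the points listed in (1)--(4) of Proposition~\ref{prop:comb}. The total transforms of both curves have normal crossings on $Z$.

\begin{lemma}\label{lem:pencil}
Both $\varphi$ and $\varphi'$ define morphisms $Z\to\PP^1$ with connected fibers. The components of the fiber over $0$ are the $A_\epsilon$, the exceptional curve over $(0,0)$, and $L_3$ for $\varphi$, respectively $L_2$ for $\varphi'$.
\end{lemma}

\begin{proof}
The divisors $A+nL$ and $B+nL_1$ meet at $P$, at $Q$, at $(1,1)$, at the affine point of $L\cap B$, and at the triple points of (2). At these points both have multiplicity $2n$, $n$, $n$, $n$ and $1$, respectively, and they have no common tangent. So one blow-up resolves each base point, and its exceptional curve dominates $\PP^1$. The exceptional curve over a point of (2) is a section, hence the fibers are connected. The only other blown-up point on $A\cup L$ is $(0,0)$.
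\end{proof}

\subsection{Translated tori}
For $s,s'\in\CC^*$ and $\zeta\in\mu_n\setminus\{1\}$ with $ss'\zeta=1$, define
\begin{equation}\label{eq:rho}
\rho(A_\epsilon)=s,\quad \rho(B_\epsilon)=s',\quad \rho(L_c)=\zeta\ \ (c\in R),\quad \rho(L)=s^n,\quad \rho(L_1)=s'^{\,n}.
\end{equation}
Since $(ss'\zeta)^{2n}(ss')^n=1$, this is a character of either complement. These characters form a union $\Theta_n$ of $n-1$ translated one-dimensional tori. If $s^n\ne1$, then $\rho$ is non-trivial on every meridian.

\begin{theorem}\label{thm:tori}
If $\rho\in\Theta_n$ has finite order and $s^n\ne1$, then
$$b(\cC_n,\rho)=1\qquad\text{and}\qquad b(\cC_n',\rho)=0 .$$
Consequently $\Theta_n\subset V_1(\cC_n)$, whereas $\Theta_n\cap V_1(\cC_n')$ is finite.
\end{theorem}

\begin{proof}
The monodromy around the exceptional curve over $(0,0)$ is $s^n$. By Lemma~\ref{lem:pencil}, all the components of the fiber over $0$ are $\rho$-ramified. So Theorem~\ref{thm:exact}\eqref{ex:2} applies to $(\cC_n,\varphi)$ and to $(\cC_n',\varphi')$.

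Let $\rho_0$ be the character of $\PP^1\setminus\{0,1,\infty\}$ with monodromies $s,\zeta,s'$ at $0,1,\infty$. By \eqref{eq:div}, the character $\varphi^*\rho_0$ has monodromy $\zeta^n=1$ around $H$, and it takes the values \eqref{eq:rho} on the components of $\cC_n$. So $\rho=\varphi^*\rho_0$ and $b(\cC_n,\rho)=3-2=1$.

For $\cC_n'$ we must show that $\rho$ is not pulled back by $\varphi'$. Fix $c\in R$. Since $\varphi=1$ on $L_c$, this line lies in the fiber of $\varphi'$ over $\tau=v(c)^n\in\CC^*$. For general $x$, the equation $\varphi'=\tau$ reads
$$w^n=v^n\,\frac{u^n-\tau}{v^n-\tau},$$
and it has $n$ simple solutions in $y$. Thus the fiber over $\tau$ has a non-vertical component $\Gamma$ of multiplicity one. All the conics of $\cC_n'$ lie over $0$ or $\infty$, so $\Gamma\not\subset\cC_n'$, and $\rho$ is trivial around $\Gamma$. If $\rho$ were pulled back by $\varphi'$, the character downstairs would therefore be trivial around $\tau$. This would give $\rho(L_c)=1$, contradicting $\zeta\ne1$. Hence $b(\cC_n',\rho)=0$.

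The last assertion follows because these characters are Zariski dense in $\Theta_n$ and characteristic varieties are closed.
\end{proof}

\begin{remark}
The pencil $\varphi$ is the pull-back of the Fermat pencil by $[u:v:w]$. Obtaining translated tori by omitting a multiple line, here $H$, is the mechanism behind the deleted monomial arrangements of Suciu \cite{Su} and Cohen \cite{Co}. The difference is that $H$ contains three base points, $Q$, $(1,1)$ and $(3,1)$, whose collinearity is not forced by the combinatorics. The corresponding points $Q$, $(1,1)$ and $(2,0)$ of $\cC_n'$ are not collinear.
\end{remark}

\section{Applications}\label{sec:app}

For an integer $e\ge2$, let $\bar m(n,e)$ be the following weights, the same for both curves:
$$\begin{array}{c|ccccc}
\text{component}&A_\epsilon&B_\epsilon&L_c\ (c\in R)&L&L_1\\ \hline
\text{weight}&1&ne-e-1&e&n&ne-n
\end{array}$$
They are positive, their greatest common divisor is one, and $N=(2n+1)ne$.

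\begin{theorem}\label{thm:main}
Twisted Alexander polynomials of conic-line arrangements with ordinary singularities are not determined by the combinatorics and the weights. More precisely:
\begin{enumerate}
\item\label{m:1} Let $k=ne$ be any composite number, with $n,e\ge2$, and let $\bar m=\bar m(n,e)$. Then $b_{k,\bar m}=1$ for $\cC_n$ and $b_{k,\bar m}=0$ for $\cC_n'$.
\item\label{m:2} If $n$ is even and $\bar m=\bar m(n,2)$, then
$$\Delta_{(\cC_n,\bar m)}(t)=(t^n+1)\,\Delta_{(\cC_n',\bar m)}(t).$$
In particular, the first Betti numbers of $\cF(\cC_n,\bar m)$ and $\cF(\cC_n',\bar m)$ differ by $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $\xi^{ne}=1$, $\xi^n\ne1$ and $\xi^e\ne1$, then $\rho_\xi$ is the character \eqref{eq:rho} with $(s,s',\zeta)=(\xi,\xi^{-e-1},\xi^e)$, and Theorem~\ref{thm:tori} applies. Taking $\xi$ of order $k$ proves \eqref{m:1}.

For \eqref{m:2}, the weights are $1,\,2n-3,\,2,\,n,\,n$ and $N=2n(2n+1)$. We compare the exponents in \eqref{eq:delta}. They agree at $\xi=1$, and the other $N$-th roots of unity fall into three cases.

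If $\xi^n=-1$, then $\xi^2\ne1$ because $n$ is even. By the first paragraph the exponents are $1$ and $0$.

If $\xi^n=1$ and $\xi\ne1$, then $\rho_\xi(L)=1$, and $L$ meets $A$ in nodes where the other branch has monodromy $\xi$. By Lemma~\ref{lem:delete}, both exponents equal $b(\cD_n,\rho_\xi)$.

If $\xi^{2n}\ne1$, then $\rho_\xi$ is non-trivial on every meridian. For the $B_\epsilon$ this holds because $2n-3$ is prime to $2n+1$. The monodromy around the exceptional curve over a triple point on $V$ is $\xi^{1+(2n-3)+2}=\xi^{2n}\ne1$. So all the components of the fiber of $x:Z\to\PP^1$ over a point of $R$ are ramified. The character is not pulled back by $x$, since the conics are ramified and dominate $\PP^1$. By Theorem~\ref{thm:exact}\eqref{ex:2}, both exponents vanish.
\end{proof}

\begin{corollary}
The curves $\cC_n$ and $\cC_n'$ form a Zariski pair for every $n\ge2$.
\end{corollary}

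\begin{proof}
Suppose there is a homeomorphism $(\PP^2,\cC_n)\to(\PP^2,\cC_n')$. It preserves the orientation of $\PP^2$. Both curves are defined over $\QQ$, so after composing with complex conjugation we may assume that it acts trivially on $H_2(\PP^2)$. It then preserves degrees and sends oriented meridians to oriented meridians.

The lines $L$ and $L_1$ are the only ones through nodes, and their nodes lie on $A$ and on $B$, respectively. So the homeomorphism preserves $V$, and it preserves or swaps the pairs $(A,L)$ and $(B,L_1)$. In both cases it preserves $\Theta_n$, which contradicts Theorem~\ref{thm:tori}.
\end{proof}

\begin{example}
For $n=2$, the value $\lambda=3$ satisfies \eqref{eq:lambda}. Put
\begin{align*}
f&=\bigl(9y^2(x-1)^2-x^2(y-1)^2\bigr)\bigl(9y^2(x-3)^2-4(x-2)^2(y-1)^2\bigr),\\
g&=(x^2-3x+4)(3x^2-9x+4)(x-1).
\end{align*}
Then $\cC_2=\{fg\,(x-3)=0\}$ and $\cC_2'=\{fg\,(x-2)=0\}$ have four conics and six lines each. The weights $\bar m(2,2)$ are $1$ on the conics and $2$ on the lines, and $b_{4,\bar m}$ equals $1$ and $0$, respectively.

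Let us compute the modular bound at $p=2$, where $\omega$ is the sum of the classes of the conics. We apply \eqref{eq:res} to $\cC_2$. The nodes on $L_1$ and $L_3$ force the coefficients of these two lines to vanish. The nodes $(0,0)$ and $(2,0)$ force a common coefficient $\alpha_A$ on $A$ and a common coefficient $\alpha_B$ on $B$. The triple points force the coefficient $\alpha_A+\alpha_B$ on $V$. So the kernel of $\cdot\wedge\omega$ has dimension at most two, and $\beta_2\le1$. Since $b_{4,\bar m}=1$ for $\cC_2$, we get $\beta_2=1$ for both curves. Thus, for $k=4$, the inequality \eqref{eq:mod} is an equality for $\cC_2$ and is strict for $\cC_2'$.
\end{example}

\section{A look into the size of the gap}\label{sec:gap}

By \cite[\S5]{CMa}, quasi fiber-type structures produce both resonance in characteristic $p$ and roots of Alexander polynomials. One might hope that enough resonance forces a root. The following result shows that it does not. In this section all weights equal one, and $\cC_1,\dots,\cC_r$ again denote irreducible components.

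\begin{theorem}\label{thm:gap}
For every prime $p$ and every $r\ge2$ there is a reduced curve $\cC$ with $r$ irreducible components, all of degree divisible by $p$, such that
$$\beta_p(\cC)=r-1\qquad\text{and}\qquad\Delta_\cC(t)=(t-1)^{r-1}.$$
Moreover, $H_1(\cF(\cC);\ZZ)$ contains $(\ZZ/p\ZZ)^{r-1}$.
\end{theorem}

\begin{proof}
\emph{Construction.} Let $\cC_1$ be smooth of degree $p$. Suppose that $\cC_1,\dots,\cC_{j-1}$ have been chosen, with degrees divisible by $p$ and affine equations $f_i$. Let $\pi:Y\to\PP^2$ be the normalization of $\PP^2$ in the field generated by the $f_i^{1/p}$. It has degree $p^{j-1}$ and is branched exactly along $\cC_1\cup\dots\cup\cC_{j-1}$. Over a smooth point of this curve it has the local form $(z_1,z_2)\mapsto(z_1^p,z_2)$.

For $e\gg0$, the sections of $\pi^*\mathcal O(e)$ separate $1$-jets at any three smooth points of $Y$. Let $g$ be a general section, with zero curve $\Gamma$. By Bertini's theorem $\Gamma$ is smooth and irreducible, and it avoids the fibers over the singular points of the branch curve. The following also hold, because each excluded event imposes more conditions than the dimension of the set of points where it could occur.
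\begin{itemize}
\item No fiber of $\pi$ contains three points of $\Gamma$.
\item If a fiber contains two points of $\Gamma$, then it is unramified and the images of the two tangent lines are distinct.
\item On the ramification curve, $\Gamma$ is tangent neither to $z_1=0$ nor to the kernel of $d\pi$.
\end{itemize}
So $\Gamma$ maps birationally onto a nodal curve $\cC_j$ of degree $d_j=ep^{j-1}$. This curve meets the previous ones only at points where it and their union are both smooth, with contact of order $p$. Its equation $f_j$ is the norm of $g$. We take $e$ so large that $d_j>\sum_{i<j}d_i$, and stop at $j=r$.

\emph{The cup product.} Over the affine complement $X$ of $\cC$, the map $\pi$ used at step $j$ is an unramified cover, and $g$ is a nowhere vanishing function. Its class $[g]\in H^1(\pi^{-1}X;\kk)$ has transfer $\sigma_j$. For $i<j$ one has $\pi^*\sigma_i=0$, since $f_i$ is a $p$-th power on $Y$. The projection formula gives
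$$\sigma_i\wedge\sigma_j=\tr(\pi^*\sigma_i\wedge[g])=0 .$$
Also $\sigma_i\wedge\sigma_i=0$, because $\sigma_i$ is pulled back from $\CC^*$. So the cup product vanishes on $H^1(X;\kk)$, and $\beta_p(\cC)=r-1$.

\emph{The Alexander polynomial.} Choose $Z$ as in \S\ref{sec:exact}, leaving the nodes of $\cC_r$ untouched. Each of the $d_id_r/p$ points of $\cC_i\cap\cC_r$ needs $p$ blow-ups. The strict transform of $\cC_r$ therefore has self-intersection
$$d_r^2-d_r\sum_{i<r}d_i>0 .$$
By Theorem~\ref{thm:exact}\eqref{ex:1}, $b(\cC,\rho_\xi)=0$ for every $\xi\ne1$. Thus $\Delta_\cC=(t-1)^{r-1}$ and $b_1(\cF(\cC))=r-1$.

\emph{Torsion.} By the Lefschetz theorem, $\Pi=\pi_1(X)$ is the fundamental group of the complement of the cone over $\cC$. The Milnor fibration presents it as an extension of $\ZZ$ by $\pi_1(\cF(\cC))$. Let $M=\kk[t]/(t-1)^2$, with $\Pi$ acting through $\ZZ=\langle t\rangle$. The connecting maps of $0\to\kk\to M\to\kk\to0$ are cup products with $\sum\sigma_i$. The one on $H^0$ has rank one. The one on $H^1$ is zero, since $H^2(\Pi;\kk)$ injects into $H^2(X;\kk)$. Hence $\dim H^1(\Pi;M)=2r-1$. As $\dim H^1(\ZZ;M)=1$, the inflation-restriction sequence gives
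$$2r-2\le\dim\Hom_{\kk[t]}\bigl(H_1(\cF(\cC);\kk),M\bigr)\le\dim H_1(\cF(\cC);\kk).$$
Since $b_1(\cF(\cC))=r-1$, the $p$-torsion of $H_1(\cF(\cC);\ZZ)$ has rank at least $r-1$.
\end{proof}

\begin{remark}
Torsion in the first homology of Milnor fibers was found by Cohen--Denham--Suciu \cite{CDS} for weighted line arrangements, and by Yoshinaga \cite{Y} for a reduced one. The last step of the proof follows the idea of \cite{Y}, where a strict modular inequality is turned into torsion.
\end{remark}

\begin{thebibliography}{99}
\bibitem{ACC} E.~Artal Bartolo, J.~Carmona Ruber, J.I.~Cogolludo-Agust\'in, \emph{Essential coordinate components of characteristic varieties}, arXiv:math/0211105.
\bibitem{ACCT} E.~Artal Bartolo, J.~Carmona Ruber, J.I.~Cogolludo-Agust\'in, H.~Tokunaga, \emph{Sextics with singular points in special position}, arXiv:math/0007152.
\bibitem{BGS} S.~Bannai, B.~Guerville-Ball\'e, T.~Shirane, \emph{Zariski pairs of conic-line arrangements with a unique conic}, arXiv:2410.04969.
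\bibitem{CMa} J.I.~Cogolludo-Agust\'in, A.~M\u acinic, \emph{On modular inequalities for plane projective curves}, arXiv:2605.26237.
\bibitem{Co} D.C.~Cohen, \emph{Triples of arrangements and local systems}, Proc. Amer. Math. Soc. \textbf{130} (2002).
\bibitem{CDS} D.C.~Cohen, G.~Denham, A.I.~Suciu, \emph{Torsion in Milnor fiber homology}, Algebr. Geom. Topol. \textbf{3} (2003).
\bibitem{DPS} A.~Dimca, P.~Pokora, G.~Sticlaru, \emph{On the Alexander polynomials of conic-line arrangements}, arXiv:2305.01450.
\bibitem{Ma} A.~M\u acinic, \emph{Modular inequalities and Alexander polynomials of pencil type conic-line arrangements}, arXiv:2606.03706.
\bibitem{NT} M.~Namba, H.~Tsuchihashi, \emph{On the fundamental groups of Galois covering spaces of the projective plane}, Geom. Dedicata \textbf{105} (2004).
\bibitem{PS2} S.~Papadima, A.I.~Suciu, \emph{The spectral sequence of an equivariant chain complex and homology with local coefficients}, Trans. Amer. Math. Soc. \textbf{362} (2010).
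\bibitem{PS3} S.~Papadima, A.I.~Suciu, \emph{The Milnor fibration of a hyperplane arrangement: from modular resonance to algebraic monodromy}, Proc. London Math. Soc. \textbf{114} (2017).
\bibitem{Su} A.I.~Suciu, \emph{Translated tori in the characteristic varieties of complex hyperplane arrangements}, Topology Appl. \textbf{118} (2002).
\bibitem{XYZ} B.~Xie, C.~Yu, Z.~Zheng, \emph{Monodromy eigenvalues of Milnor fibers for line arrangements}, arXiv:2609.06416.
\bibitem{Y} M.~Yoshinaga, \emph{Double coverings of arrangement complements and $2$-torsion in Milnor fiber homology}, Eur. J. Math. \textbf{6} (2020).
\end{thebibliography}

\end{document}
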